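\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[dvipsnames]{xcolor}
\usepackage[unicode,bookmarks]{hyperref}
\hypersetup{colorlinks=true,citecolor=NavyBlue,linkcolor=Brown,urlcolor=Orange}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\simX}{\sim_{\mathbb{R},X}}

\begin{document}

\title{Ample Models and the Rigidity of RC-Invariant Functors}
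\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burke's rigidity theorem: if $f\colon Y\to X$ is a rationally connected fibration between varieties of klt type, then every RC-invariant functor takes the same value on a closed subvariety of $X$ and on its preimage. The proof follows the ample models along one segment of adjoint divisors. A single wall-crossing argument covers divisorial contractions, flips and Fano contractions, whether or not $X$ is $\Q$-factorial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
{\bf RC-invariant functors.}
An \emph{RC-invariant functor} is a functor $F$ from smooth connected varieties to a cocomplete $\infty$-category that inverts all dominant projective morphisms with rationally connected general fiber. The notion is due to Burke \cite{burke}. Such a functor has a canonical extension $G=RF$ to singular varieties, which turns abstract blow-up squares into pushouts. For instance, the constant functor with value a point extends to the \emph{dual complex} $\mathcal{D}(X)$, which is the classical dual complex when $X$ is a simple normal crossings (snc) divisor. Other examples come from the fundamental group, zero-cycles and $R$-equivalence.

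De Fernex, Koll\'ar and Xu \cite{dFKX} showed that an snc fiber has contractible dual complex in two situations: in a resolution of a klt singularity, and in a one-parameter degeneration of rationally connected varieties. Both results are contained in the main theorem of \cite{burke}. We work with quasi-projective varieties over $\mathbb{C}$, and we call $X$ of \emph{klt type} if $(X,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$.

\begin{introtheorem}[{\cite[Theorem 7.3]{burke}}]\label{intro main}
Let $X$ and $Y$ be connected varieties of klt type, and let $f\colon Y\to X$ be a dominant projective morphism with rationally connected general fiber. If $G=RF$ is the extension of an RC-invariant functor, then the natural map
\[
G\big(f^{-1}(Z)\big)\longrightarrow G(Z)
\]
is an equivalence for every closed subvariety $Z\subset X$.
\end{introtheorem}

Among the consequences drawn in \cite{burke} are that every fiber of $f$ is simply connected and rationally chain connected, and that $\mathcal{D}(X)$ is contractible. The purpose of this paper is to give a simpler proof of Theorem \ref{intro main}.

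\medskip
\noindent
{\bf Ample models.}
The original proof has four stages. Birational morphisms of smooth varieties are treated by weak factorization. Resolutions of $\Q$-factorial varieties are treated by a minimal model program (MMP), with one lemma for divisorial contractions and another for flips. Removing $\Q$-factoriality takes a plt blow-up at the generic point of $Z$, a dlt modification, and a further induction on $\dim Z$. Finally, the case $\dim X<\dim Y$ takes a second MMP, quotient-dlt pairs, and a colimit over boundary strata.

We replace these stages by one argument. After resolving $Y$, we choose an snc divisor $E$ and a segment of adjoint divisors $D_t$, for $a\le t\le b$. Their ample models over $X$ form a finite zigzag
\[
Y=Y_b\longleftarrow\bullet\longrightarrow\bullet\longleftarrow\cdots\longrightarrow Y_a,
\]
in which $Y_a$ either equals $X$ or has smaller dimension than $Y$. For every arrow, in either direction, we show two things.
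\begin{enumerate}
\item The arrow restricts, on the image of each surviving component of $E$, to a morphism as in Theorem \ref{intro main} of smaller dimension (Lemma \ref{lem adjunction}).
\item Each of its positive-dimensional fibers over $Z$ is a fiber of one of these restrictions (Lemma \ref{lem fibers}).
\end{enumerate}
By induction on dimension, no arrow changes the value of $G$ on the preimage of $Z$, and the theorem follows.

The cone $X$ over a smooth quadric surface shows why ample models help. Let $Y\to X$ be the blow-up of the vertex, with exceptional divisor $E$. The usual MMP contracts one ruling of $E$ and stops at a small resolution, where no boundary divisor is left to induct on. The ample models pass from $Y$ to $X$ in one step, by contracting all of $E$.

\medskip
\noindent
{\bf Relation to earlier work.}
Induction on dimension through boundary divisors is Burke's strategy, itself inspired by \cite{dFKX}. The formal Lemma \ref{lem gluing}, and the use of vanishing and the canonical bundle formula to control the image of a divisor, also have counterparts in \cite[\S 7]{burke}.

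The device behind (2) is to scale by a divisor with rationally independent coefficients. It is due to Koll\'ar \cite[Theorem 2]{kollar}, who introduced it for birational morphisms and used it to remove a $\Q$-factoriality assumption from \cite{dFKX}. The intersection computation in Lemma \ref{lem fibers} is his. What we add is that, combined with the perturbation in Lemma \ref{lem adjunction}, it treats both sides of every wall alike, including a wall of fiber type, and so gives all of Theorem \ref{intro main}.

Beyond textbook material, the proof uses the MMP with scaling \cite{bchm}, the rational connectedness of log Fano varieties, and the canonical bundle formula. All three are needed in \cite{burke} as well. No result of \cite{burke}, \cite{dFKX} or \cite{kollar} is assumed.

\section{Preliminaries}

\subsection{Blow-up squares and compatibility}

In this section, we isolate the two properties of $G$ that the proof needs. Rationally connected varieties are understood to be irreducible, and resolutions to be projective. For brevity, a morphism satisfying the hypotheses of Theorem \ref{intro main} is called an \emph{RC fibration}. In particular, its source and target are of klt type.

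The functor $G=RF$ is defined on separated schemes of finite type over $\mathbb{C}$. By definition, it has the following properties.
\begin{enumerate}
\item[(G1)] If $h\colon V'\to V$ is proper and is an isomorphism over the complement of a closed subscheme $W\subset V$, then
\[
\begin{tikzcd}
G\big(h^{-1}(W)\big) \arrow[r] \arrow[d] & G(V') \arrow[d] \\
G(W) \arrow[r] & G(V)
\end{tikzcd}
\]
is a pushout square.
\item[(G2)] If $f$ is an RC fibration between smooth varieties, then $G(f)$ is an equivalence.
\end{enumerate}
Taking $V'=\emptyset$ and $W=V_{\mathrm{red}}$ in (G1) shows that $G$ ignores nilpotents. We therefore give all closed subsets and preimages their reduced structure.

\begin{definition}
A projective morphism $h\colon V'\to V$ is \emph{compatible over} a closed subset $T\subset V$ if $G(h^{-1}(W))\to G(W)$ is an equivalence for all closed $W\subset T$.
\end{definition}

\begin{lemma}\label{lem gluing}
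Let $h\colon V'\to V$ be a projective morphism.
\begin{enumerate}
\item If $h$ is compatible over $T_1$ and over $T_2$, then it is compatible over $T_1\cup T_2$.
\item Suppose $h$ is compatible over $T$. If $W\subset V$ is closed and $h$ is an isomorphism over a neighborhood of $W\setminus T$, then $G(h^{-1}(W))\to G(W)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $W\subset T_1\cup T_2$ be closed and put $W_i=W\cap T_i$. By (G1), applied to $W_1\to W$ and $W_2\subset W$, the object $G(W)$ is the pushout of $G(W_1)\leftarrow G(W_1\cap W_2)\to G(W_2)$. The same holds for the preimages, and $h$ induces equivalences on these three terms.

For (2), the map in question is a pushout of the equivalence $G(h^{-1}(W\cap T))\to G(W\cap T)$, again by (G1).
\end{proof}

\subsection{Log Fano contractions}

We recall the standard source of RC fibrations. Our terminology for pairs is that of \cite{km}. A \emph{contraction} is a projective morphism $p\colon V\to W$ of normal varieties with $p_*\sO_V=\sO_W$. It is \emph{log Fano} if there is a $\Q$-divisor $B\ge0$ such that $(V,B)$ is klt and $-(K_V+B)$ is $p$-ample.

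\begin{theorem}[{\cite{zhang,fg}}]\label{thm fano}
If $p\colon V\to W$ is a log Fano contraction, then its general fiber is rationally connected and $W$ is of klt type. That is, $p$ is an RC fibration.
\end{theorem}

The general fiber is a klt log Fano variety, so the first assertion is \cite[Theorem 1]{zhang}; see also \cite{hm}. For the second, enlarge $B$ by a general ample $\Q$-divisor so that $K_V+B\sim_{\Q,W}0$. The canonical bundle formula \cite[Theorem 7.1]{fg} then says that the affine open subsets of $W$ are of klt type, and being of klt type is a local property \cite[Proposition 4.1]{bglm}.

Since images of rationally connected varieties are rationally connected, we also have the following.

\begin{remark}[{\bf Factors}]\label{rmk factor}
If an RC fibration factors as $V\to V'\to W$, with both maps projective and surjective and with $V'$ of klt type, then $V'\to W$ is an RC fibration.
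\end{remark}

\subsection{Resolutions, ample models and MMP}

Call a log resolution of a pair $(X,\Delta)$ \emph{admissible} if some exceptional divisor on it is ample over $X$. The next lemma is well known; compare \cite[Paragraph 8]{kollar}.

\begin{lemma}\label{lem admissible}
There is a resolution $X_0\to X$ such that every log resolution of $(X,\Delta)$ dominating $X_0$ is admissible.
\end{lemma}

\begin{proof}
By Hironaka, we may construct $X_0$ by blowing up centers lying over the singular locus of $X$, which has codimension at least two. A combination $L_0$ of the exceptional divisors of these blow-ups is then ample and exceptional over $X$. Let $g\colon Y\to X_0$ be a projective birational morphism with $Y$ smooth, and let $L$ be $g$-ample. As $X_0$ is smooth, $L-g^*g_*L$ is defined, and it is $g$-ample and $g$-exceptional. Adding a large multiple of $g^*L_0$ makes it ample over $X$.
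\end{proof}

Let $Y$ be normal and projective over $X$, and let $D$ be an $\R$-Cartier divisor on $Y$. Let $\phi\colon Y\dashrightarrow M$ be a birational map over $X$ that extracts no divisors, with $M$ normal and projective over $X$. It is \emph{$D$-non-positive} if $\phi_*D$ is $\R$-Cartier and, on a common resolution, the pullback of $D$ minus the pullback of $\phi_*D$ is effective. When $D\simX K_Y+B$, this says that no discrepancy decreases in passing from $(Y,B)$ to $(M,\phi_*B)$.

Suppose in addition that $\phi_*D\simX p^*N$, where $p\colon M\to V$ is a contraction over $X$ and $N$ is ample over $X$. Then $V$ is the \emph{ample model} of $D$. Up to isomorphism over $X$, it does not depend on the choice of $M$ \cite[Lemma 3.6.6]{bchm}.

\begin{theorem}[{\cite[Corollaries 1.4.2 and 3.9.2]{bchm}}]\label{thm scaling}
Let $f\colon Y\to X$ be a projective morphism from a smooth variety to a normal variety. Let $\Gamma$ be a divisor with snc support and coefficients in $[0,1]$, let $H$ be an $f$-ample $\R$-divisor, and put $D_t=K_Y+\Gamma+tH$. Suppose that $0<a<b$, that $D_a$ is $f$-pseudo-effective, and that $D_b$ is $f$-ample.

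Then $[a,b]$ can be subdivided into finitely many closed intervals $I$ with the following property. There is a $\Q$-factorial model $Y\dashrightarrow M$ over $X$, depending on $I$, which is $D_t$-non-positive for all $t\in I$, and on which each such $D_t$ defines a contraction $p_t\colon M\to Y_t$ onto its ample model.
\end{theorem}

This is a restatement of the MMP with scaling. Indeed, since $H$ is $f$-ample, we may write $\Gamma+aH\simX\Theta$ and $(b-a)H\simX\Theta'$ with $\Theta,\Theta'\ge0$ and $(Y,\Theta+\Theta')$ klt. As $\Theta$ is $f$-big, the $(K_Y+\Theta)$-MMP over $X$ with scaling of $\Theta'$ ends with a minimal model. Its nef thresholds give the subdivision, and the varieties $M$ occur among its steps. For $t\in I$ the transform of $D_t$ on $M$ is nef over $X$, hence semiample over $X$ because the boundary is big.

\section{The rigidity theorem}

\subsection{A segment of ample models}\label{subsection segment}

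This section contains the geometry of the proof, and the functor $G$ plays no role in it. We work in the following situation, to which Theorem \ref{intro main} will be reduced by resolving singularities.

\begin{setup}\label{setup}
Let $f\colon Y\to X$ be an RC fibration with $Y$ smooth of dimension $n$, and let $Z\subset X$ be closed. Assume that we are in one of two cases.
\begin{itemize}
\item \emph{Birational case.} The morphism $f$ is an admissible log resolution of a klt pair $(X,\Delta)$. Let $E$ be its reduced exceptional divisor, let $\Gamma=E+f_*^{-1}\Delta$, and let $H_0$ be an $f$-ample Cartier divisor supported on $E$.
\item \emph{Fibered case.} We have $\dim X<n$, the set $Z$ is the support of an effective Cartier divisor, and $E=f^{-1}(Z)$ is snc. Let $\Gamma=E$, and let $H_0$ be any $f$-ample Cartier divisor.
\end{itemize}
Let $E_1,\dots,E_m$ be the components of $E$. Choose real numbers $\theta_j$ such that $1,\theta_1,\dots,\theta_m$ are linearly independent over $\Q$, and put
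\[
H=H_0+\sum_j\theta_jE_j,\qquad D_t=K_Y+\Gamma+tH.
\]
We take the $\theta_j$ so small that $H$ is $f$-ample.
\end{setup}

Write $Y_t$ for the ample model of $D_t$ over $X$, and $Z_t\subset Y_t$ for the preimage of $Z$. We first choose the ends of the segment. In the birational case,
\begin{equation}\label{eqn exceptional}
D_t\simX A+tH,\qquad\text{where } A=K_Y+\Gamma-f^*(K_X+\Delta).
\end{equation}
The divisor $A$ is supported on $E$, and every $E_j$ has positive coefficient in it because $(X,\Delta)$ is klt. Fix $a>0$ so small that the exceptional divisor $A+aH$ is effective. Then $f$ itself is $D_a$-non-positive, so $Y_a=X$.

In the fibered case, the general fiber of $f$ is uniruled and disjoint from $\Gamma$, so $D_0$ is not $f$-pseudo-effective. Let $a>0$ be the least number for which $D_a$ is $f$-pseudo-effective. Then $D_a$ is not $f$-big, so $\dim Y_a<n$.

In both cases, fix $b>a$ with $D_b$ ample over $X$, so that $Y_b=Y$, and apply Theorem \ref{thm scaling}. For the rest of this section we fix one interval $I$ of the subdivision, with its model $M$. Divisors on $Y$ and their pushforwards to $M$ are denoted by the same letter. A \emph{boundary component} is a prime divisor on $M$ which is the transform of some $E_j$.

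\begin{lemma}\label{lem adjunction}
Let $t\in I$. Then $Y_t$ is of klt type, and $S\to p_t(S)$ is an RC fibration for every boundary component $S$.
\end{lemma}

\begin{proof}
Let $L$ be an effective ample divisor on $M$ not containing $S$, and write $L$ also for its strict transform on $Y$. For $0<\epsilon\ll\delta\ll1$, the pair $\big(Y,\Gamma-\delta(E-S)+\epsilon L\big)$ is plt, and $S$ is its only component of coefficient one. Moreover, $tH+\delta(E-S)-\epsilon L$ is $f$-ample, since $t>0$. Adding a general effective representative of this class to the boundary, we obtain $B\ge0$ such that
\[
D_t\simX K_Y+S+B+\epsilon L
\]
and $S$ is the only divisor of discrepancy $\le-1$ for $(Y,S+B+\epsilon L)$. Since $Y\dashrightarrow M$ is $D_t$-non-positive, the same is true for $(M,S+B+\epsilon L)$. Now $M$ is $\Q$-factorial and $D_t$ is trivial over $Y_t$. Dropping $\epsilon L$, we find that
\begin{equation}\label{eqn plt}
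(M,S+B)\text{ is plt},\qquad \lfloor S+B\rfloor=S,\qquad -(K_M+S+B)\text{ is $p_t$-ample}.
\end{equation}
Decreasing the coefficients of $B$ slightly, we may assume that they are rational. The same construction with $0$ in place of $S$ shows that $p_t$ is log Fano, so $Y_t$ is of klt type by Theorem \ref{thm fano}.

By \eqref{eqn plt}, the pair $(M,B)$ is klt and $-S-(K_M+B)$ is $p_t$-ample. Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{kmm} gives $R^1p_{t*}\sO_M(-S)=0$. Hence $\sO_{Y_t}\to p_{t*}\sO_S$ is surjective, which means that $p_{t*}\sO_S=\sO_{p_t(S)}$. By adjunction, $S$ is normal and $(K_M+S+B)|_S=K_S+B_S$ for a klt pair $(S,B_S)$; see \cite[Proposition 5.51]{km} and \cite[Theorem 4.9]{singbook}. Thus $p_t(S)$ is normal and $S\to p_t(S)$ is a log Fano contraction, so Theorem \ref{thm fano} applies to it.
\end{proof}

Now let $t$ be an interior point of $I$, and let $s$ be either endpoint. On $M$, the divisor $D_t$ is a positive combination of the divisors at the two endpoints, and both of these are nef over $X$. So every curve contracted by $p_t$ is contracted by $p_s$, and there is a contraction $h$ over $X$ making the following diagram commute:
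\begin{equation}\label{eqn wall}
\begin{tikzcd}
& M \arrow[dl,"p_t"'] \arrow[dr,"p_s"] & \\
Y_t \arrow[rr,"h"] & & Y_s.
\end{tikzcd}
\end{equation}
The choice of the $\theta_j$ lets us locate the fibers of $h$.

\begin{lemma}\label{lem fibers}
Let $v\in Z_s$ be a closed point with $\dim h^{-1}(v)>0$. Then there is a boundary component $S$ such that $v\in p_s(S)$ and $S=p_s^{-1}(p_s(S))$.
\end{lemma}

\begin{proof}
Choose an irreducible curve $C\subset M$ that maps onto a curve in $h^{-1}(v)$. Then $D_s\cdot C=0$ and $D_t\cdot C>0$.

We first find a boundary component $S\supset C$ with $S\cdot C\le0$. In the birational case, the divisor $A+tH$ on $M$ is exceptional over $X$, and it is nef over $X$ by \eqref{eqn exceptional}. Its coefficients are therefore $\le0$, by the negativity lemma \cite[Lemma 3.39]{km}. Since it has positive degree on $C$, one of its components has negative degree on $C$, and this component contains $C$. In the fibered case, the Cartier divisor supported on $Z$ pulls back to a positive combination of the boundary components, which contains $C$ and has degree zero on it. The components not containing $C$ have degree $\ge0$ on $C$, so some component containing $C$ has degree $\le0$.

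Next, let $C'$ be any curve contracted by $p_s$. We claim that $S\cdot C'\le0$. We have $H\cdot C\ne0$ because $D_t\cdot C\neq D_s\cdot C$, and so $D_0\cdot C=-sH\cdot C\ne0$. As $D_0=K_M+\Gamma$ is a $\Q$-divisor, there is a \emph{rational} number $\lambda$ such that the cycle $\gamma=C'-\lambda C$ satisfies $D_0\cdot\gamma=0$. Since also $D_s\cdot\gamma=0$, we get
\[
0=H\cdot\gamma=H_0\cdot\gamma+\sum_j\theta_j\,(E_j\cdot\gamma).
\]
The intersection numbers on the right are rational, so they all vanish. In particular, $S\cdot C'=\lambda\,S\cdot C$. Moreover $D_t\cdot\gamma=0$, so $\lambda=(D_t\cdot C')/(D_t\cdot C)\ge0$. This proves the claim.

It follows that a curve contracted by $p_s$ lies in $S$ as soon as it meets $S$. The fibers of $p_s$ are connected and projective, so a fiber also lies in $S$ as soon as it meets $S$.
\end{proof}

\subsection{Proof of the rigidity theorem}

We prove Theorem \ref{intro main} by induction on $n=\dim Y$; there is nothing to show when $n=0$. The two lemmas above give the inductive step in the situation of \S\ref{subsection segment}.

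\begin{proposition}\label{prop step}
Suppose that Theorem \ref{intro main} holds whenever the source has dimension less than $n$. Then, in Setup \ref{setup}, the map $G(f^{-1}(Z))\to G(Z)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $h\colon Y_t\to Y_s$ be as in \eqref{eqn wall}. Suppose that $S$ is a boundary component with $S=p_s^{-1}(p_s(S))$, so that $h^{-1}(p_s(S))=p_t(S)$. By Lemma \ref{lem adjunction}, applied at $t$ and at $s$, the variety $p_t(S)$ is of klt type and the composite
\[
S\longrightarrow p_t(S)\xrightarrow{\ h\ }p_s(S)
\]
is an RC fibration. Hence the second map is an RC fibration, by Remark \ref{rmk factor}. Its source has dimension less than $n$, so $h$ is compatible over $p_s(S)$.

By Lemma \ref{lem gluing}(1), $h$ is compatible over the union $T$ of these finitely many sets $p_s(S)$. By Lemma \ref{lem fibers}, the fibers of $h$ over $Z_s\setminus T$ are finite. A contraction is an isomorphism over the open set where its fibers are finite, so Lemma \ref{lem gluing}(2) shows that $G(Z_t)\to G(Z_s)$ is an equivalence.

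This holds at both endpoints of every interval of the subdivision, and all the maps $h$ are morphisms over $X$. Consequently, $G(Z_b)\to G(Z)$ is an equivalence if and only if $G(Z_a)\to G(Z)$ is. The first of these is the map in the statement. In the birational case the second is the identity. In the fibered case, $Y_a\to X$ is a factor of $M\to X$, where $M$ is the model for the interval containing $a$. It is therefore an RC fibration, by Lemma \ref{lem adjunction} and Remark \ref{rmk factor}. Since $\dim Y_a<n$, our hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro main}]
Fix klt boundaries on $X$ and $Y$. If $g\colon\widetilde Y\to Y$ is an admissible log resolution, then $G(g^{-1}f^{-1}(Z))\to G(f^{-1}(Z))$ is an equivalence by Proposition \ref{prop step}. We may thus replace $f$ by the RC fibration $f\circ g$. By Lemma \ref{lem admissible}, every sufficiently high log resolution $g$ is allowed.

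If $\dim X=n$, then $f$ is birational. By Lemma \ref{lem admissible} again, we can choose $g$ so that $f\circ g$ is also an admissible log resolution, and Proposition \ref{prop step} applies to it.

If $\dim X<n$, choose a resolution $r\colon\widetilde X\to X$ such that $\widetilde Z=r^{-1}(Z)$ is either a divisor or all of $\widetilde X$. By induction, $G(\widetilde Z)\to G(Z)$ is an equivalence. Choose $g$ so that $f\circ g$ lifts to a morphism $\tilde f\colon\widetilde Y\to\widetilde X$, and so that $\tilde f^{-1}(\widetilde Z)$ is snc if $\widetilde Z$ is a divisor. The general fiber of $\tilde f$ is birational to that of $f$, so $\tilde f$ is an RC fibration between smooth varieties. It remains to see that $G(\tilde f^{-1}(\widetilde Z))\to G(\widetilde Z)$ is an equivalence. This is (G2) when $\widetilde Z=\widetilde X$, and it is the fibered case of Proposition \ref{prop step} otherwise.
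\end{proof}

\begin{remark}[{\bf Variants}]
The proof evaluates $G$ only on schemes projective over $X$ and on $X$-morphisms between them. It therefore covers the proper and relative functors of \cite[Remark 5.3]{burke}, which are needed for zero-cycles and for the Du Bois complex. Also, (G2) is invoked in dimension $n$ only when $Z=X$. For $Z\neq X$ it is thus enough to know (G2) in dimension less than $n$. This is the refinement that Burke uses for $R$-equivalence \cite[Remark 7.4]{burke}.
\end{remark}

\end{document}
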